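# The lifetime of heralded quantum memories in two dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** We show that every two-dimensional quantum code satisfying the entanglement bootstrap axioms is protected against weak heralded noise by a time-independent Lindbladian of finite range. This includes the Levin–Wen string-net codes, and in particular the doubled Fibonacci code. On an $L\times L$ torus the memory lasts for a time exponential in $L$, and is decoded by the same dynamics in time $O(\log L)$. We also prove the existence of the active phase found numerically by Chirame, Prem, Gopalakrishnan and Burnell.

## 1. Introduction

A dissipative quantum memory is a lattice system that repairs its own errors by local, time-independent dynamics, with no clock and no external computer. Such memories were proposed in four dimensions, using versions of Toom's rule, by Dennis, Kitaev, Landahl and Preskill [7] and by Pastawski, Clemente and Cirac [20]. Here we work in two dimensions, with noise that announces where it has struck.

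Let $\mathbb T=(\mathbb Z/L\mathbb Z)^2$, and call its elements *cells*. The *neighbours* of a cell $v$ are, in cyclic order,
$$v+e_1,\quad v+e_1+e_2,\quad v+e_2,\quad v-e_1,\quad v-e_1-e_2,\quad v-e_2,$$
so the cells fit together like bricks in a wall. The first three are the *upper* neighbours of $v$, and the others are its *lower* neighbours. Each cell carries a finite-dimensional Hilbert space, and a *code* is a subspace of their tensor product. Each cell also has a two-state *flag*, which is either raised or lowered.

*Heralded noise* of range $r$ and strength $\varepsilon$ is a Lindbladian
$$\mathcal L_1=\sum_A \varepsilon_A\,(\mathcal N_A\otimes\mathcal F_A-\mathrm{id}),\qquad \varepsilon_A\ge0,\qquad \sum_{A\ni v}\varepsilon_A\le\varepsilon\ \text{ for all } v.$$
Here $A$ runs over non-empty connected sets of cells of diameter at most $r$, the map $\mathcal N_A$ is an arbitrary channel on the cells of $A$, and $\mathcal F_A$ raises their flags. If each $\mathcal N_A$ replaces $A$ by the maximally mixed state, we speak of *erasure noise*. The problem is to find a local Lindbladian $\mathcal L_0$ such that $\mathcal L_0+\mathcal L_1$ preserves the encoded information for a long time.

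Two-dimensional stabilizer codes have bounded energy barriers [3], so one looks for dynamics that are not thermal. Against general noise there are the hierarchical automata of Harrington [11] and of Balasubramanian, Davydova and Lake [1], the self-simulating automaton of Dünnweber, Styliaris and Trivedi [8], and the local decoders of Selub, Bhardwaj and Lake [23] for translation-invariant stabilizer codes. Multi-scale analyses of such schemes typically give lifetimes $\exp(L^\beta)$ with $\beta<1$. For non-Abelian codes, Dauphinais and Poulin [6] proved a threshold theorem for *non-cyclic* anyons, a class that excludes Fibonacci anyons. Lyons and Brown [19] treat general anyons with the help of an external classical decoder.

Chirame, Prem, Gopalakrishnan and Burnell [4] asked which phases can be stable steady states of local quantum dynamics. They discovered that heralding allows a very simple mechanism: clusters of raised flags are shrunk by local moves that never disconnect them. They constructed Lindbladians of this kind for the toric code and for the $D_4$ topological order, and their simulations show an exponential lifetime below a noise threshold. Hughes and Huse [13] have since studied the flag dynamics further, again numerically.

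This leaves two problems, both of which, to our knowledge, have remained open. The first is to prove that the stable phase exists. The second is to decide whether general topological orders, including those with cyclic anyons, can be stabilized in this way. We solve the first, and we solve the second for all string-net codes.

Our only hypothesis on the code concerns the entropies $S(\cdot)$ of the marginals of its maximally mixed state $\omega$. We say that the code is *admissible* if
$$S(Bv)+S(vD)-S(B)-S(D)=0 \tag{1}$$
whenever $v$ is a cell, $D$ is a set of at most three consecutive neighbours of $v$, and $B$ is the set of the other neighbours. The cases $D=\emptyset$ and $D\neq\emptyset$ are the entanglement bootstrap axioms A0 and A1 of Shi, Kato and Kim [24]. The string-net codes of Levin and Wen [15] are admissible (Lemma 6).

Throughout, $\rho$ is a state supported on the code, possibly entangled with a reference system, and $\rho_0$ is $\rho$ with all flags lowered. We write $\rho_t=e^{t(\mathcal L_0+\mathcal L_1)}\rho_0$ and $d(\sigma,\sigma')=\frac12\|\sigma-\sigma'\|_1$.

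**Theorem 1.** *For every $r$ there exist $\varepsilon_0,c,C>0$ such that the following holds for all $L\ge C$. For every admissible code there is a Lindbladian $\mathcal L_0=\sum_v(\mathcal K_v-\mathrm{id})$, where $\mathcal K_v$ is a channel on the cell $v$, its six neighbours and their flags, with the following property. For all heralded noise of range $r$ and strength $\varepsilon\le\varepsilon_0$, and all $s,t\ge0$,*
$$d\big(e^{s\mathcal L_0}\rho_t,\ \rho_0\big)\le C\varepsilon L^2e^{-s/2}+(1+t+s)\,\varepsilon^{cL}. \tag{2}$$
*Moreover, the marginals of $\rho_t$ and $\rho_0$ on any set $X$ of cells are at distance at most $C\varepsilon|X|+(1+t)\varepsilon^{cL}$.*

Thus the information survives for time $\varepsilon^{-cL/2}$, and once the noise stops, the original state is restored in time $O(\log L)$. The constants depend neither on the code nor on the dimension of a cell. The channel $\mathcal K_v$ depends only on the marginal of $\omega$ on the seven cells, so $\mathcal L_0$ is translation invariant whenever the code is.

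Our second theorem says that, under erasure noise, the system spends its exponentially long life close to a fixed state. It also shows that the order of the exponent is correct for our dynamics.

**Theorem 2.** *In the setting of Theorem 1, suppose that $\mathcal L_1$ is erasure noise. Then for all $0\le s\le t$,*
$$d(\rho_t,\rho_s)\le C\varepsilon L^2e^{-s/2}+(1+t)\,\varepsilon^{cL}.$$
*If $\mathcal L_1$ erases each single cell at rate $\varepsilon$, then for $t\ge\varepsilon^{-3L}$ the state $\rho_t$ is within $e^{-L}$ of the state in which every cell is erased and flagged.*

By Theorems 1 and 2, the long-lived state and the code state can each be reached from the other by local evolution in logarithmic time. This two-way connection is the criterion used in [4, 5] for two mixed states to belong to the same phase.

Finally, we consider the flag dynamics of [4] itself, as described in [13, Section II]. Here the flags sit on the edges of the honeycomb lattice, which we draw with some edges vertical. Each flag is raised at rate $\varepsilon$, and each vertex $v$ is updated at rate 1 as follows.

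- If exactly one edge at $v$ is flagged, its flag is lowered.
- If $v$ is the top vertex of a hexagon, and the flagged edges at $v$ are exactly the two on that hexagon, then their flags are lowered and those on the other four edges of the hexagon are raised.

We call this the *honeycomb model*. The configuration with all flags raised is absorbing.

**Theorem 3.** *There exist $\varepsilon_0,\varepsilon_1,c,C>0$ such that the honeycomb model, started with all flags lowered, has the following properties.*

1. *If $\varepsilon\le\varepsilon_0$, then on the infinite lattice, at every time, a given vertex lies in a flagged cluster of diameter at least $\ell$ with probability at most $(C\varepsilon)^{\max\{1,c\ell\}}$. There is a translation-invariant stationary law satisfying the same bound.*
2. *If $\varepsilon\le\varepsilon_0$, then on the $L\times L$ torus the absorption time lies between $\varepsilon^{-cL}$ and $\varepsilon^{-5L}$ with probability tending to 1 as $L\to\infty$.*
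3. *If $\varepsilon\ge\varepsilon_1$, then on the infinite lattice almost surely every flag is eventually raised for ever.*

All our results require perfect heralding, so they do not replace the work on general noise cited above. We have not tried to optimize $\varepsilon_0$.

Section 2 outlines the proofs and Section 3 collects the tools. In Section 4 we construct $\mathcal L_0$ and reduce its analysis to a classical process. Section 5 contains the main probabilistic estimate. Theorems 1 and 2 are deduced in Section 6, and Theorem 3 in Section 7.

## 2. Sketch of proofs

### 2.1. The quantum part

Conditionally on the history of the flags, we keep the joint state of the unflagged cells exactly correct. Condition (1) implies that a cell can be rebuilt from its unflagged neighbours whenever its flagged neighbours form a short arc. This is the elementary step in the isomorphism theorem of [24], and local recovery maps are used to undo noise in [22]. No anyon is measured or moved, which is why the fusion rules play no role.

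We rebuild a flagged cell when none of its upper neighbours is flagged. Its flagged neighbours might then form two arcs, and in that case we give up the cell between them. This is a version for cells of the loop move of [4], and a relative of the sweep rule of Kubica and Preskill [14].

### 2.2. The classical part

The correction moves raise flags as well as lowering them, and they are performed asynchronously. We must show that a large cluster nevertheless requires a number of faults proportional to its diameter, and that the possible arrangements of these faults are few.

We follow three marks backwards in time, as in Toom's contour argument [26] and its versions by Berman and Simon [2] and Gács [9]. Continuous-time versions of Toom's theorem are due to Gray [10] and to Swart, Szabó and Toninelli [25]. We give a direct argument, which is short because our clusters never split, and which controls the age of a cluster as well as its diameter.

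The marks move up and to the right as time runs backwards. Whenever they separate into different clusters, we supply each cluster with the marks it lacks. A linear potential shows that if the resulting tree has $n$ faults as its leaves, then the diameter of the original cluster and the total movement of the marks are both $O(n)$. The marks may still wait for a long time. However, one of the three must move whenever its clock rings, so waiting has an exponential cost.

## 3. Definitions and tools

Distances and diameters in $\mathbb T$ are measured in the $\ell^\infty$ metric. The letters $c$ and $C$ denote positive constants that depend only on the range of the process, and whose values may vary. For a set $E$ of cells, $\operatorname{tr}_E$ is the partial trace over $E$, and $\mathcal E_E$ is the channel that replaces $E$ by the maximally mixed state. As usual, $S(X|Y)=S(XY)-S(Y)$.

The first part of the next lemma is strong subadditivity [17], in two equivalent forms. The second is Petz's description of the case of equality; see [12].

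**Lemma 4.** *Let $\psi$ be a state on disjoint finite-dimensional systems $v,B,X,D$.*

1. *We have $S(v|B)\ge S(v|BX)\ge -S(v|D)$.*
2. *If $S(v|B)=S(v|BX)$, then $\psi_{vBX}=(\mathcal R\otimes\mathrm{id}_X)(\psi_{BX})$. Here $\mathcal R$ is a channel from $B$ to $vB$ that depends only on $\psi_{vB}$, and is given on the support of $\psi_B$ by*
$$\mathcal R(\sigma)=\psi_{vB}^{1/2}\big(1_v\otimes\psi_B^{-1/2}\sigma\psi_B^{-1/2}\big)\psi_{vB}^{1/2}.$$

**Lemma 5.** *Let $v,B,D$ be as in (1), for an admissible code. There is a channel $\mathcal R_{v,D}$ from $B$ to $vB$, depending only on $\omega_{vB}$, such that*
$$\mathcal R_{v,D}(\operatorname{tr}_{vD}\rho)=\operatorname{tr}_D\rho$$
*for every code state $\rho$, with or without a reference system.*

*Proof.* Let $\psi$ be a maximally entangled state of the code and a copy of it. Let $X$ consist of the copy and all cells outside $vBD$. The marginal of $\psi$ on the lattice is $\omega$, so (1) says that $S(v|B)=-S(v|D)$. Both inequalities in Lemma 4(1) are therefore equalities, and Lemma 4(2) gives the required identity for $\psi$. Two linear maps that agree on one half of a maximally entangled state agree on all operators on the code. The general case follows. ∎

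We use the standard presentation of a string-net model on the honeycomb lattice in which each edge label is stored at both ends of the edge. Group the vertices into congruent bricks of a fixed large size, laid as in a wall, and take these bricks as the cells.

**Lemma 6.** *For large $L$, the ground space of a Levin–Wen string-net model on the torus is admissible.*

*Proof.* We use two known results. First, these models have local topological order: the marginal of a ground state on a disc is determined by the terms of the Hamiltonian near that disc [21]. It is therefore the same for $\omega$ as for the planar ground state. Second, Levin and Wen [16] showed that there are constants $\alpha$ and $\gamma$ such that
$$S(X)=\alpha\,n(X)-\gamma\,j(X)$$
for a planar region $X$ with $n(X)$ outgoing edges and $j(X)$ boundary curves.

Every edge leaving $v$ ends in exactly one of $B$ and $D$, so $n(Bv)+n(vD)=n(B)+n(D)$. If $D\ne\emptyset$, then all four regions in (1) are discs. If $D=\emptyset$, then $Bv$ and $v$ are discs and $B$ is an annulus. In both cases $j(Bv)+j(vD)=2=j(B)+j(D)$, and (1) follows. ∎

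All our Lindbladians have the form $\mathcal L=\sum_a\lambda_a(\Lambda_a-\mathrm{id})$, where the $\Lambda_a$ are channels. Expanding the exponential shows that $e^{t\mathcal L}$ is the expectation of the following random channel: run independent Poisson clocks of rates $\lambda_a$ for time $t$, and apply $\Lambda_a$ whenever clock $a$ rings. We always use this representation.

We shall also need a simple count.

**Lemma 7.** *There are at most $25^ke^{M/12}$ vectors $a\in\mathbb Z^k$ with $\|a\|_1\le M$.*

*Proof.* The number is at most $e^{M/12}\big(\sum_{j\in\mathbb Z}e^{-|j|/12}\big)^k$, and the sum is less than 25. ∎

## 4. The correction dynamics

**Definition 8.** The channel $\mathcal K_v$ first measures the flags of $v$ and its neighbours. If $v$ is not flagged, it does nothing more. Otherwise it performs the following steps in order.

1. If $v-e_1$ and $v-e_2$ are both flagged, it erases $v-e_1-e_2$ and raises its flag.
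2. If no upper neighbour of $v$ is flagged, let $D$ be the set of neighbours that are now flagged. The channel discards the contents of $v$, applies $\mathcal R_{v,D}$, and lowers the flag of $v$.

Step 1 ensures that the set $D$ in step 2 consists of consecutive lower neighbours, so $\mathcal R_{v,D}$ is defined.

We call an application of $\mathcal K_v$ a *ring* of $v$, and an application of $\mathcal N_A\otimes\mathcal F_A$ a *fault*. The set $E_t$ of flagged cells at time $t$ is determined by the rings and faults. We call $(E_t)$ the *flag process*. Its law depends neither on the code nor on the channels $\mathcal N_A$.

**Lemma 9.** *Given the rings and faults, the state at time $t$ is $\sigma_t\otimes|E_t\rangle\langle E_t|$, where*
$$\operatorname{tr}_{E_t}\sigma_t=\operatorname{tr}_{E_t}\rho. \tag{3}$$
*For erasure noise, $\sigma_t=\mathcal E_{E_t}(\rho)$.*

*Proof.* We check that each operation preserves (3). A fault, or step 1, lowers no flags and applies a channel only to cells that are flagged afterwards. Tracing out these cells removes the effect of the channel, so (3) is preserved.

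For step 2, let $\sigma$ and $E$ be the state and the flagged set just before the step, and put $F=E\setminus\{v\}$. Then $D\subset F$, and the cells on which $\mathcal R_{v,D}$ acts lie outside $F$. Hence, by (3) and Lemma 5,
$$\operatorname{tr}_F\mathcal R_{v,D}(\operatorname{tr}_v\sigma)
=\mathcal R_{v,D}(\operatorname{tr}_E\rho)
=\operatorname{tr}_{F\setminus D}\mathcal R_{v,D}(\operatorname{tr}_{vD}\rho)
=\operatorname{tr}_F\rho .$$

Under erasure noise, every cell is erased when its flag is raised, and step 2 does not touch the cells that remain flagged. The flagged cells are therefore always maximally mixed and uncorrelated with everything else. Together with (3), this gives the last assertion. ∎

## 5. The size and age of clusters

The following definition covers both the flag process and the honeycomb model.

A *site* is a pair $(x,a)\in\mathbb T\times\{0,1\}$, and $x$ is its *position*. Distances between sites are distances between their positions. For sites $u=(x,a)$ and $w=(y,b)$, write $u\to_0w$ if
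$$y-x\in\{e_1,\ e_2,\ e_1+e_2\},\qquad\text{or}\qquad y=x,\ a=0,\ b=1.$$
For $i=1,2$, write $u\to_iw$ if $u\to_0w$ and $y_i=x_i$.

**Definition 10.** A *sweep process* of range $R\ge1$ and strength $\varepsilon$ is a random graph $G_t$ whose vertices are sites and whose edges join sites at distance at most 1. Its components are called *clusters*, and $G_0$ has no vertices.

The graph changes only at *events*, which come from independent Poisson processes. Each site *rings* at rate 1, and *faults* occur at each point of $\mathbb T$ at a deterministic, possibly time-dependent, rate of at most $\varepsilon$. The *location* of an event is the position at which it occurs.

Let $G^-$ and $G^+$ be the graphs before and after an event. A vertex or edge of $G^+$ is *old* if it belongs to $G^-$, and *new* otherwise. We require the following.

- **(S1)** Both ends of every new edge are within distance $R$ of the location.
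- **(S2)** Each cluster of $G^-$ meets at most one cluster of $G^+$.
- **(S3)** A fault comes with a non-empty set $A$ of sites within distance $R$ of its location. This set contains all new vertices and lies in a single cluster of $G^+$.
- **(S4)** Suppose that the event is a ring of $v$, and let $K$ be a cluster of $G^+$. If $u\in K$ is new, then for each $i\in\{0,1,2\}$ there is an old $w\in K$ with $u\to_iw$. If $v\in K$, then there is an old $w\in K$ with $v\to_0w$.

The *parents* of a cluster $K$ of $G^+$ are the clusters of $G^-$ that meet it. By (S2), distinct clusters have no parent in common. By (S4), a cluster can be without parents only at a fault. Taking parents repeatedly gives the *ancestors* of $K$. The *birth time* of $K$ is the earliest time at which $K$ or one of its ancestors is present, and its *age* is the time elapsed since then.

The *pieces* of $K$ are its parents and, if the event is a fault with $A\subset K$, the fault itself. The sites of this last piece are those of $A$.

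Let $T$ be the first time at which some cluster has diameter at least $L/8$. From now on we assume that $L>24R$.

**Lemma 11.** *If $K$ has at least two pieces, then each piece contains a site of $K$ within distance $R$ of the location. Moreover, at all times $t\le T$ every cluster has diameter less than $L/3$.*

*Proof.* Let $P$ be a parent of $K$. If $K\not\subset P$, then some edge of $G^+$ joins $K\cap P$ to $K\setminus P$. This edge is new, so (S1) gives the required site. If $K\subset P$ and $K$ has another piece, then that piece is a fault, and any site of $A$ will do. For the fault itself, use (S3).

For the second assertion, consider a cluster $K$ at time $T$ that is not contained in a parent. Each of its parents has diameter less than $L/8$ and, as we have just seen, comes within $R$ of the location. Each of its new vertices lies in $A$ or is an end of a new edge. So $\operatorname{diam}K\le2(R+L/8)<L/3$. ∎

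The main estimate of the paper is as follows.

**Proposition 12.** *There exist $\varepsilon_0,C>0$, depending only on $R$, such that the following holds if $\varepsilon\le\varepsilon_0$. Let $u$ be a site, let $\tau\ge0$ be an integer, and let $\ell,s\ge0$. The probability that, at some time $t\in[\tau,\tau+1)$ with $t\le T$, the site $u$ lies in a cluster of diameter at least $\ell$ and age at least $s$ is at most*
$$(C\varepsilon)^{\max\{1,\ \ell/(36R)\}}\,e^{-s/2}.$$

### 5.1. Tracing marks backwards

Fix a cluster $K_*$ containing $u$ at a time $t\le T$. Choose a line of ancestors of $K_*$ that goes back to its birth time, and call it the *spine*.

By Lemma 11, every cluster up to time $t$ lifts isometrically to the plane. For sites $z_0,z_1,z_2$ of one cluster, we use the coordinates of such a lift to define the *potential*
$$\Phi(z_0,z_1,z_2)=\phi_0(z_0)+\phi_1(z_1)+\phi_2(z_2),$$
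where
$$\phi_0(x)=x_1+x_2,\qquad\phi_1(x)=x_2-2x_1,\qquad\phi_2(x)=x_1-2x_2.$$
Since $\phi_0+\phi_1+\phi_2=0$, the potential does not depend on the lift. It has three further properties.

- **(P1)** Replacing $z_i$ by a site $w$ with $z_i\to_iw$ increases $\Phi$ by the $\ell^1$ distance between the two sites.
- **(P2)** If $z$ is within distance $2R$ of the origin, then $|\phi_i(z)|\le6R$.
- **(P3)** The maximum of $\Phi$ on a cluster is at least its diameter.

The first two are immediate. For the third, let $z_1$ minimize the first coordinate, let $z_2$ minimize the second, and translate so that both minima are zero. Then $\Phi=\phi_0(z_0)+\phi_0(z_1)+\phi_0(z_2)$, all three terms are non-negative, and we may choose $z_0$ with $\phi_0(z_0)$ at least the diameter.

We now run time backwards from $t$. At each moment there is a set of distinct *active* clusters, each of which carries three *marks*, of types 0, 1 and 2, on its sites. Different marks may occupy the same site. Initially only $K_*$ is active, and its marks are placed so as to maximize $\Phi$. On reaching an event, we treat each active cluster $K$ of $G^+$ as follows.

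1. **Jump.** Suppose that the event is a ring of $v$. Every mark on a new site jumps, and so does the mark of type 0 if it is on $v$. A mark of type $i$ jumps from its site $z$ to an old site $w\in K$ with $z\to_iw$, which exists by (S4).
2. **Divide.** Assign each mark on an old site to the parent containing that site. Any other mark lies in the set $A$ of a fault, and is assigned to the fault. *Retain* every piece that has received a mark, and also the piece, if there is one, that continues the spine.
3. **Complete.** If $j\ge2$ pieces are retained, we say that there is a *fork*. Give each retained piece one mark of each type that it lacks, on a site supplied by Lemma 11. This creates $3(j-1)$ marks.
4. **Reset.** If, at a fork, a parent $P$ received all three marks in step 2, remove them, and create three marks that maximize $\Phi$ on $P$.

The retained parents are the active clusters of $G^-$. They are distinct by (S2). A retained fault is called a *leaf*, and its marks go no further.

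Since $G_0$ is empty, the procedure produces a finite tree, every branch of which ends in a leaf. The leaves are distinct faults, because a fault is a piece of only one cluster. Let $n\ge1$ be the number of leaves. The sum of $j-1$ over all forks is $n-1$.

A reset occurs only when the other retained piece continues the spine. Hence $P$ is off the spine, and there are no resets in the subtree below $P$. In particular, the subtrees below different reset clusters are disjoint.

**Lemma 13.** *Let $J$ be the total $\ell^1$ length of all jumps. Then*
$$\operatorname{diam}K_*+J\le36Rn\qquad\text{and}\qquad\sum_{P\text{ reset}}\operatorname{diam}P\le36Rn.$$

*Proof.* Consider the sum of the potentials of the active clusters and of the leaves found so far. By (P3), it starts at a value of at least $\operatorname{diam}K_*$. By (P1), jumps increase it by a total of $J$. Resets do not decrease it.

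At a fork, all marks present after step 3 lie in $K$, so we may compute their contributions in one lift of $K$. Put the origin at one of the marks created in that step. By (P2), the sum falls by at most $18R(j-1)$.

At the end only the leaves remain. Each has potential at most $18R$, by (S3) and (P2). Therefore
$$\operatorname{diam}K_*+J-18R(n-1)\le18Rn,$$
which gives the first inequality.

The same argument, started from a reset cluster $P$ with $n_P$ leaves below it, gives $\operatorname{diam}P\le36Rn_P$. These subtrees are disjoint, so $\sum_Pn_P\le n$. ∎

### 5.2. The graph of marks

We record the procedure in a graph $\Gamma$ whose vertices are labelled by pairs consisting of a site and a time. It has a *root* $(u,t)$. For each event at which there is a fork or a leaf it has a *hub*, labelled by the time and location of the event, where a location $x$ is regarded as the site $(x,0)$.

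Each mark contributes a path, whose edges are its jumps and its *waits*. A wait joins $(w,a)$ to $(w,b)$ when the mark stays on $w$ between times $a$ and $b$; we allow $a=b$. The three initial marks are joined to the root. A mark created at an event is joined to the hub of that event, and so is a mark that is removed or reaches a leaf there. We call these last edges *links*.

The *length* and *duration* of an edge are the distances between its ends in space and in time. Let $\Theta$ be the integral over time of the number of active clusters. The spine is always active, so $\Theta$ is at least the age of $K_*$.

**Lemma 14.** *The graph $\Gamma$ has the following properties.*

1. *It is connected.*
2. *It has at most $Cn$ edges, of total length at most $Cn$ and total duration $3\Theta$.*
3. *The waits of type 0 have total duration $\Theta$. The corresponding sets $\{w\}\times(a,b)$ are disjoint and contain no rings.*

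*Proof.* (1) We use induction from the leaves upwards. The claim is that the paths of the three marks of a retained piece, together with everything constructed below that piece, lie in one component. This holds for a leaf, since its marks are linked to its hub.

At a fork, each retained piece has a mark linked to the hub. Indeed, the piece is a leaf, or it was given a mark in step 3, or it was reset. So all retained pieces lie in the component of the hub. Each mark of $K$ either continues into one of these pieces, or is removed and linked to the hub. This proves the claim. Finally, the root is linked to the marks of $K_*$.

(2) There are at most $n-1$ resets, so there are at most $3+3(n-1)+3(n-1)\le6n$ marks. There are at most $J$ jumps of positive length. A mark cannot make two consecutive jumps of length zero, so there are at most $2J+6n$ jumps in all. Each mark has two links, and at most one more wait than it has jumps. By Lemma 13, there are at most $Cn$ edges.

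The three links at the root have length at most $\operatorname{diam}K_*$. The six links belonging to a reset of $P$ have length at most $R+\operatorname{diam}P$, by Lemma 11. Every other link has length at most $R$. The bound on the total length now follows from Lemma 13. Only waits have positive duration, and every active cluster carries one mark of each type, so the waits of each type have total duration $\Theta$.

(3) Two marks of type 0 that are present at the same time lie in distinct clusters, and hence on distinct sites. A mark of type 0 jumps whenever its site rings. ∎

### 5.3. Counting

*Proof of Proposition 12.* Suppose that the event in the proposition occurs, and construct $\Gamma$. By Lemma 13,
$$n\ge n_0:=\max\{1,\ \ell/(36R)\}.$$
Take a walk in $\Gamma$ that starts at the root and traverses each edge exactly twice. It has $k\le Cn$ steps. Its *pattern* consists of the following data:

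- the sites $u_0=u,u_1,\dots,u_k$ that it visits;
- the integer parts $\tau_0=\tau,\tau_1,\dots,\tau_k$ of the corresponding times;
- a set of $n$ indices, one for the hub of each leaf;
- a set of steps, one for each wait of type 0.

A distinguished step at a site $w$, with rounded times $a\le b$, determines the unit intervals $\{w\}\times[i,i+1)$ for integers $a<i<b$. By Lemma 14(3), all the intervals obtained in this way are distinct and contain no rings. Let $m$ be their number. Rounding loses at most 2 from each wait, so $m\ge\Theta-2k$. Consequently,
$$m\ge s-Cn\qquad\text{and}\qquad\sum_{i=1}^k|\tau_i-\tau_{i-1}|\le6\Theta+k\le6m+13k. \tag{4}$$

We count the patterns that can arise with given $n$ and $m$. The spatial increments form a vector in $\mathbb Z^{2k}$ of $\ell^1$ norm at most $Cn$, so Lemma 7 leaves at most $C^n$ choices for them. There are at most $C^n$ choices for $k$, the second components of the sites, and the two distinguished sets. By (4) and Lemma 7, there are at most $C^ne^{m/2}$ choices for the time increments. Altogether there are at most $C^ne^{m/2}$ patterns.

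Now fix such a pattern. It requires $n$ distinct faults at specified locations and in specified unit intervals of time, possibly with repetitions. At least $q$ faults occur at a given location in a given unit interval with probability at most $\varepsilon^q$. So this requirement has probability at most $\varepsilon^n$. Independently, the $m$ specified intervals contain no rings with probability $e^{-m}$.

By the union bound, the probability in the proposition is at most
$$\sum_{n\ge n_0}\ \sum_{m\ge s-Cn}(C\varepsilon)^ne^{-m/2}\le e^{-s/2}\sum_{n\ge n_0}(C'\varepsilon)^n .$$
If $C'\varepsilon\le1/2$, this is at most $(2C'\varepsilon)^{n_0}e^{-s/2}$. ∎

**Corollary 15.** *If $\varepsilon_0$ is sufficiently small and $\varepsilon\le\varepsilon_0$, then*
$$\mathbb P(T\le t)\le(1+t)\,\varepsilon^{cL}. \tag{5}$$
*Moreover, for every set $X$ of sites, the probability that $X$ meets a cluster of age at least $s$ at time $t$ is at most*
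$$C\varepsilon|X|e^{-s/2}+(1+t)\,\varepsilon^{cL}. \tag{6}$$

*Proof.* At time $T$ there is a cluster of diameter at least $L/8$. Summing Proposition 12 over all sites and all $\tau\le t$ gives
$$\mathbb P(T\le t)\le2L^2(1+t)(C\varepsilon)^{L/(288R)},$$
and (5) follows if $\varepsilon_0$ is small. For (6), combine (5) with the case $\ell=0$ of the proposition. ∎

## 6. Lower and upper bounds for the lifetime

We identify a cell $v$ with the site $(v,0)$; rings of the other sites have no effect. Let $G_t$ be the graph on $E_t$ in which neighbouring cells are joined. For each noise set $A$, fix a cell of $A$ as its location.

**Lemma 16.** *The flag process is a sweep process of range $r+1$ and strength $\varepsilon$.*

*Proof.* The total rate of faults located at $v$ is at most $\sum_{A\ni v}\varepsilon_A\le\varepsilon$. Every new edge has an end at a newly flagged cell. At a fault, such a cell lies in $A$, and at a ring of $v$ it is $v-e_1-e_2$. We may assume that $r\ge1$, so (S1) holds. Condition (S3) holds because $A$ is connected.

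A cell $v$ is removed only when its flagged neighbours are consecutive. They then form a connected set, so any path through $v$ can be diverted around it. This gives (S2).

For (S4), the only possible new cell at a ring of $v$ is $u=v-e_1-e_2$. If it is new, then its neighbours $v-e_1$ and $v-e_2$ are old, and
$$u\to_1v-e_1,\qquad u\to_2v-e_2.$$
Either of them also serves for $i=0$. Finally, if $v$ is flagged after its ring, then it has an old flagged upper neighbour. ∎

*Proof of Theorem 1.* The state $e^{s\mathcal L_0}\rho_t$ is obtained by running the process until time $t+s$, with no faults after time $t$. Every cluster present at time $t+s$ then has age at least $s$. If there are no such clusters, then by Lemma 9 the conditional state is exactly $\rho_0$. So (2) follows from (6), with $X=\mathbb T$.

Similarly, if no cell of $X$ is flagged at time $t$, then by Lemma 9 the conditional state has the same marginal on $X$ as $\rho_0$. The last assertion of the theorem follows from (6) with $s=0$. ∎

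*Proof of Theorem 2.* By Lemma 9,
$$\rho_t=\mathbb E\big[\mathcal E_{E_t}(\rho)\otimes|E_t\rangle\langle E_t|\big]. \tag{7}$$
Hence $d(\rho_t,\rho_s)$ is at most the total variation distance between the laws of $E_t$ and $E_s$.

Let $E'$ be the flag process started from the empty set at time $t-s$ and driven by the same events as $E$. Then $E'_t$ has the law of $E_s$. Each event acts on the set of flags by an increasing map, so $E'\subset E$ at all times after $t-s$.

We claim that every cluster of $E$ born after time $t-s$ is contained in $E'$. Let $K$ be such a cluster just after an event, and assume inductively that its parents were contained in $E'$ just before it. At a fault the claim for $K$ is immediate. At a ring of $v$ there are three kinds of cell in $K$.

- An old cell other than $v$ lies in a parent, and its flag is not lowered.
- If $v\in K$, then $v$ and one of its upper neighbours lie in a parent, so $v$ remains in $E'$.
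- If $v-e_1-e_2\in K$ is new, then $v$, $v-e_1$ and $v-e_2$ lie in a parent, so the new cell is also flagged in $E'$.

This proves the claim. It follows that $E_t=E'_t$ unless some cluster of $E_t$ has age at least $s$, and (6) gives the first assertion.

For the second, observe that once an entire row of $\mathbb T$ is flagged it stays flagged, since each of its cells has a flagged upper neighbour. In a unit interval of time, every cell of a given row suffers a fault and none of them rings with probability
$$\big(e^{-1}(1-e^{-\varepsilon})\big)^L\ge(\varepsilon/6)^L\ge\varepsilon^{2L},$$
provided that $\varepsilon\le1/6$. Thus
$$\mathbb P(E_t\ne\mathbb T)\le L\exp\big(-\lfloor t\rfloor\varepsilon^{2L}\big).$$
For $t\ge\varepsilon^{-3L}$ this is at most $e^{-L}$, and (7) completes the proof. ∎

## 7. The honeycomb model

Take the vertices of the honeycomb lattice to be the pairs $(x,a)$, where $a\in\{0,1\}$ and $x$ lies in $\mathbb Z^2$ or $\mathbb T$. The edges, directed upwards, run from $(x,0)$ to $(x,1)$, and from $(x,1)$ to each of $(x+e_1,0)$ and $(x+e_2,0)$. The top vertices of hexagons are the vertices $v=(x,0)$. The other vertices of the hexagon below $v$ are, in order,
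$$y_1=(x-e_1,1),\quad w_1=(x-e_1,0),\quad b=(x-e_1-e_2,1),\quad w_2=(x-e_2,0),\quad y_2=(x-e_2,1).$$
Let $G_t$ consist of the flagged edges and their ends.

**Lemma 17.** *On the torus, the honeycomb model is a sweep process of range 1 and strength $3\varepsilon$.*

*Proof.* Locate a fault on an edge at the position of its lower end, and let $A$ consist of its two ends. Conditions (S1) and (S3) are then clear. A move either deletes a pendant edge or replaces the path $y_1vy_2$ by $y_1w_1bw_2y_2$, so (S2) holds.

The only possible new vertices at a ring are $w_1$, $w_2$ and $b$. When one of them is new, $y_1$ and $y_2$ are old and lie in its cluster. We have $w_1\to_iy_1$ and $w_2\to_iy_2$ for every $i$, while $b\to_1y_1$ and $b\to_2y_2$.

Finally, both moves at $v$ remove $v$ from the graph, and one of them applies whenever $v$ has flagged edges and they all lead downwards. So if $v$ is present after its ring, then no move was made and $v$ has a flagged edge leading up to some $w$. This vertex is old and satisfies $v\to_0w$, which proves (S4). ∎

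Call a set $H$ of edges *rigid* if every vertex that it touches has both an upward and a downward edge in $H$. If all of $H$ is flagged, then no move is possible at any of these vertices. A flag can be lowered only by a move at an end of its edge, so $H$ stays flagged for ever.

*Proof of Theorem 3.* (1) The event that a given vertex lies in a cluster of diameter at least $\ell$ depends on finitely many flags. The dynamics has finite range and bounded rates. Hence, at a fixed time $t$, the probability of this event on the torus converges as $L\to\infty$ to its probability on the infinite lattice. By (5), we have $\mathbb P(T\le t)\to0$, so the bound follows from Proposition 12. The process is Feller, so any weak limit of the time averages of its law is stationary. Such a limit is translation invariant and satisfies the same bound.

(2) The absorption time is at least $T$, so the lower bound follows from (5), with a smaller constant $c$.

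For the upper bound, consider the $L$ disjoint cycles of the form
$$\dots,\ (x,0),\ (x,1),\ (x+e_1,0),\ (x+e_1,1),\ \dots$$
Each is rigid and has length $2L$. In a unit interval of time, with probability at least $(\varepsilon/6)^{2L}\ge\varepsilon^{4L}$, every edge of a given cycle suffers a fault and none of its vertices rings. With probability tending to 1, all the cycles are therefore flagged by time $\varepsilon^{-5L}/2$. They cover every vertex, so no further move is made. With probability tending to 1, each remaining edge suffers a fault during the next $\varepsilon^{-5L}/2$ units of time.

(3) Call an edge *good* if, during $[0,\varepsilon^{-1/2}]$, it suffers a fault and neither of its ends rings. Call $x\in\mathbb Z^2$ *open* if the three edges at $(x,1)$ are good. The open points form a translation-invariant field with a fixed finite range of dependence, whose density tends to 1 as $\varepsilon\to\infty$.

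By the theorem of Liggett, Schonmann and Stacey [18], such a field dominates a product measure whose density also tends to 1. So for large $\varepsilon$, the origin lies on a doubly infinite up-right path of open points with positive probability. By ergodicity of the diagonal shift, almost surely there are such paths through $(j,j)$ for arbitrarily large positive and negative $j$. Each of them gives a doubly infinite ascending path of good edges. This path is rigid, and so is flagged from time $\varepsilon^{-1/2}$ onwards.

Given an edge $f$, choose a finite ascending path $Q$ through $f$ that starts on one of these infinite paths and ends on one of them. The union of $Q$ with those paths is rigid. In each later unit interval of time, independently and with the same positive probability, every edge of $Q$ suffers a fault and none of its vertices rings. Almost surely this happens eventually, and $f$ is flagged from then on. ∎

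## 8. Open problems

Our recovery maps are exact. In a general gapped ground state, and in particular in a chiral one, condition (1) is expected to hold only up to an error that decays with the size of the cells. The resulting errors in recovery raise no flags.

**Question 18.** Can a chiral topological order be protected against heralded noise, for a time exponential in $L$, by a Lindbladian whose terms have rapidly decaying tails?

The proof also uses the drift in the correction moves. Hughes and Huse [13] observe an active phase for an isotropic version of the honeycomb model as well, to which (S4) does not apply.

**Question 19.** Does the isotropic model of [13] have an active phase on the infinite lattice?

Finally, Theorem 3 says nothing about intermediate noise strengths. The simulations in [13] suggest that the density of flags jumps at the same point at which the clusters become critical.

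**Question 20.** Does the honeycomb model have a single critical noise strength? If so, does the mean cluster size diverge as it is approached from below, while the density of flags stays bounded away from 1?
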